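\documentclass[letterpaper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rdet}{\rho_{\mathrm{det}}}
\newcommand{\rrand}{\rho_{\mathrm{rand}}}

\title{Nearly Tight Bounds for Online Load Balancing\\ on Related Machines under Symmetric Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study online load balancing on $M$ related machines, where the cost of a schedule is an arbitrary monotone symmetric norm of the machine loads. Chen, Im and Sirri recently showed that the optimal competitive ratio lies between roughly $(\log M)^{0.29}$ and $O(\sqrt{\log M})$, and left its determination open.

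We improve both bounds and show that the ratio is
\[
\sqrt{\log M}\cdot 2^{-(\log\log M)^{1/2+o(1)}},
\]
for deterministic as well as randomized algorithms. Thus the correct exponent is $1/2$, and yet the ratio is $o(\sqrt{\log M})$. The upper bound is information-theoretic. It rests on a maximal inequality for martingales under a monotone norm on $\R^n$, which improves on the factor $\sqrt n$ given by Euclidean approximation. The lower bound uses polynomial fingerprints to make each request depend on the history of the input.
\end{abstract}

\section{Introduction}

We consider the following scheduling problem. There are $M$ machines with known speeds $s_1\ge\dots\ge s_M>0$. Jobs of positive sizes $p_1,p_2,\dots$ arrive one by one, and each must be placed on a machine, irrevocably, before the next one appears. The {\em work} of machine $i$ is the total size of its jobs, and its {\em load} $L_i$ is its work divided by $s_i$. The cost of a schedule is $\Psi(L_1,\dots,L_M)$, where $\Psi$ is a norm that is known in advance. The norm is {\em monotone}, meaning that $\Psi(x)\le\Psi(y)$ whenever $|x_i|\le|y_i|$ for all $i$, and {\em symmetric}, meaning that it is invariant under permutations of the coordinates.

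For a job sequence $I$, let $c(\mathcal A,I)$ be the cost of an online algorithm $\mathcal A$, and let $\opt(I)$ be the least cost of any schedule. If $\mathcal A$ is randomized, then $I$ is fixed before its coins are tossed and $c(\mathcal A,I)$ is the expected cost. The {\em competitive ratio} of $\mathcal A$ is
\[
\rho(\mathcal A)=\sup_I \frac{c(\mathcal A,I)}{\opt(I)}.
\]
We write $\rdet(M)$ and $\rrand(M)$ for the best deterministic and the best randomized ratio, in the worst case over all $M$ speeds and all monotone symmetric norms. Clearly $\rrand(M)\le\rdet(M)$. As with the ratio itself, these definitions put no limit on running time.

The norm determines how far work should be spread to slower machines. For example, take speeds $(2,1)$ and three jobs of size $2$. The optimal load vector is $(2,2)$ for the makespan, whereas it is $(3,0)$ for the sum of the loads. Symmetric norms include these two objectives, all $\ell_q$ norms, the sum $\Top_k$ of the $k$ largest loads, and all sums and maxima of such norms.

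The problem is of interest for several reasons. Related machines are among the oldest models of online load balancing, and they admit constant competitive ratios for the makespan~\cite{aspnes} and for every $\ell_q$ norm~\cite{ikps}. Symmetric norms, in turn, admit constant-factor approximations offline, even on unrelated machines~\cite{cs}. It is therefore notable that no constant ratio is possible when the two are combined online. This was shown by Chen, Im and Sirri~\cite{cis}, who proved that
\begin{equation}\label{eq:known}
\Omega\left(\Big(\frac{\log M}{\log\log M}\Big)^{\log_4(3/2)}\right)\le\rrand(M)\le\rdet(M)\le O\big(\sqrt{\log M}\big),
\end{equation}
where $\log_4(3/2)\approx0.2925$. The same work determines the ratio on unrelated machines to be $\Theta(\log M)$, and it leaves the ratio on related machines open.

\subsection{Contribution}

We improve both sides of~\eqref{eq:known}. All logarithms are to base $2$, except for $\ln$. Our first result shows that the known upper bound is not tight.

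\begin{theorem}\label{thm:upper}
We have $\rdet(M)=O\big(\sqrt{\log M}\cdot 2^{-\frac1{11}\sqrt{\log\log M}}\big)$.
\end{theorem}

The saving exceeds every fixed power of $\log\log M$. The theorem concerns the existence of an online algorithm, and we do not obtain an efficient one. In contrast, the algorithm of~\cite{cis} runs in polynomial time, given a suitable oracle for the norm.

One may ask whether a more careful algorithm could also lower the exponent $1/2$. Our second result rules this out, even with randomization.

\begin{theorem}\label{thm:lower}
We have $\rrand(M)\ge\sqrt{\log M}\cdot2^{-O(\sqrt{\log\log M\cdot\log\log\log M})}$.
\end{theorem}

Together, the two theorems show that both $\rdet(M)$ and $\rrand(M)$ are of the form
\[
\sqrt{\log M}\cdot 2^{-(\log\log M)^{1/2+o(1)}}.
\]
This settles the exponent, and it also identifies the form of the lower-order correction. What remains is a factor $O(\sqrt{\log\log\log M})$ in the exponent of that correction.

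The two main lemmas behind these results hold for monotone norms that need not be symmetric. They apply equally to {\em online fractional covering}. In that problem, constraints $\langle a_t,x\rangle\ge1$ with $a_t\in\R^n_{\ge0}\setminus\{0\}$ arrive one by one. The algorithm maintains a feasible vector $x\in\R^n_{\ge 0}$ whose coordinates never decrease, and it pays $\|x\|$.

\begin{theorem}\label{thm:cover}
For every monotone norm on $\R^n$, online fractional covering has a deterministic algorithm of ratio $O(\sqrt n\cdot2^{-\frac1{11}\sqrt{\log n}})$. For some monotone norm on $\R^n$, every randomized algorithm has ratio at least $\sqrt n\cdot2^{-O(\sqrt{\log n\log\log n})}$.
\end{theorem}

\subsection{Techniques and analysis}

As in~\cite{cis}, we arrange the machines in $n=O(\log M)$ groups by speed rank, so that $\Psi$ induces a monotone norm on $\R^n$. The bound $O(\sqrt n)$ of~\cite{cis} comes from replacing this norm by a Euclidean one. We work with the norm itself, using the minimax and posterior-matching approach of Kesselheim, Molinaro, Patton and Singla~\cite{kmps}. There the input is drawn from a known distribution, and the algorithm follows the conditional expectation of the optimal solution. In our setting, its cost is controlled by the coordinatewise maximum of a vector-valued martingale.

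The first challenge is to bound the norm of this maximum by $o(\sqrt n)$. We reduce the task to a question about two random sets $A,B\subseteq[n]$ such that every possible value of $A$ has a small intersection with every possible value of $B$. The Euclidean bound can be nearly tight only if many elements are, at some time, fairly likely to be in $A$ and also fairly likely to be in $B$. We show that this cannot happen. By a lemma of Alon, Hanneke, Holzman and Moran~\cite{ahhm}, the two sets are essentially separated by a random set $U$ of low entropy. Time then splits into a small number of epochs, in each of which little is learned about $U$. Within an epoch we may condition $A$ and $B$ on two {\em different} values of $U$, and this nearly quadruples the product of the two probabilities. A high moment of the product therefore satisfies an inequality that bounds it in terms of itself.

The second challenge is the lower bound. We place random bits on the nodes of a tree and issue one request per leaf. Each request depends on the bits that are already in the past, through two layers of Reed--Solomon codes~\cite{rs}. As a result, two inputs with different histories have few requests in common, in a sense that suffices to define a norm under which the mistakes of the algorithm add up. The construction is in the spirit of tree codes~\cite{schulman}, although the property we need is different. We transfer it to related machines by the method of~\cite{cis}, in which each coordinate becomes a group of machines and a scaled $\Top_k$ sum.

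\subsection{Further related work}

For the makespan on related machines, the constant of~\cite{aspnes} was improved in~\cite{bck} and, very recently, in~\cite{chenxiao}. On unrelated machines, the makespan already has ratio $\Omega(\log M)$~\cite{anr}. Symmetric norms were treated online through gradient-stable approximations in~\cite{kms23} and through supermodular approximations in~\cite{kms24}. Online covering has been studied for linear objectives~\cite{bn}, for convex objectives with monotone gradients~\cite{convex}, and for several families of norms~\cite{ns,kms24,kmps}. Our rounding rule is adapted from the work of Bar-Noy, Freund and Naor~\cite{bfn} on hierarchical servers.

Coordinatewise maximal functions are classical in the theory of Banach lattices; see~\cite{gmt}. The separation lemma of~\cite{ahhm} is related to the clique versus independent set problem of Yannakakis~\cite{yan}.

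\section{Notation \& the maximal constant}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $e_i$ for the $i$-th unit vector, and $\one_S$ for the indicator vector of a set $S$. Inequalities between vectors are coordinatewise. Let $\|\cdot\|$ be a monotone norm on $\R^n$. Its dual norm $\|\cdot\|_\circ$ is monotone as well, and for every $x\ge0$ there is $w\ge0$ with $\|w\|_\circ\le1$ and $\langle w,x\rangle=\|x\|$. After rescaling the coordinates we may assume that $\|e_i\|=1$ for all $i$, in which case
\begin{equation}\label{eq:normalized}
\|x\|_\infty\le\|x\|\le\|x\|_1.
\end{equation}

All probability spaces are finite, with no outcome of probability zero, and carry a filtration $\cF_0\subseteq\dots\subseteq\cF_T$. Random variables need not be $\cF_T$-measurable. For a random vector $f\ge0$, define its {\em maximal function} $f^*$ by
\[
f_i^*=\max_{0\le t\le T}\E[f_i\mid\cF_t].
\]
The {\em maximal constant} $\Gamma(n)$ is the supremum of $\E\|f^*\|$ over all monotone norms on $\R^n$, all filtered spaces, and all $f\ge0$ with $\|f\|\le1$ everywhere. By~\eqref{eq:normalized}, $\Gamma(n)\le n$.

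We use the minimax principle in the following form. Let $\mathcal I$ be a set of nonempty finite sequences that is closed under taking nonempty prefixes. For each $I\in\mathcal I$, let $X_I$ be a nonempty compact convex subset of a Euclidean space. A {\em rule} selects a point of $X_I$ for every $I$. Its cost on $I$ is a continuous convex function of the points that it selects for the prefixes of $I$.

\begin{lemma}\label{lem:minimax}
Suppose that for every finitely supported distribution on $\mathcal I$, some rule has expected cost at most $\rho$. Then some rule has cost at most $\rho$ on every $I\in\mathcal I$.
\end{lemma}

\begin{proof}
A finite set of inputs involves finitely many of the sets $X_I$. The expected cost is convex in the rule and linear in the distribution, so the minimax theorem gives a rule of cost at most $\rho$ on all of these inputs. The set of all rules is compact in the product topology, and each condition ``cost at most $\rho$ on $I$'' is closed. The claim follows from the finite intersection property.
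\end{proof}

\section{Algorithms and the Overall Approach}
\label{sec:approach}

In this section we relate the scheduling problem to two questions about general monotone norms, one for each direction. We then state the two main technical lemmas and deduce the theorems from them.

We start with the algorithm. Let $K=\lfloor\log M\rfloor+1$. For $0\le g<K$, define the groups and their nominal speeds by
\[
H_0=\{1\},\qquad H_g=\{2^{g-1}+1,\dots,2^g\}\ \ (g\ge1),\qquad \sigma_g=s_{2^g}.
\]
Every machine of $H_g$ has speed at least $\sigma_g$. Machines outside the groups are never used. On $\R^K$ we use the monotone norm $\|x\|=\Psi(\sum_g x_g\one_{H_g})$.

A {\em fractional rule} chooses, on seeing $p_1,\dots,p_j$, a probability vector $(x_{jg})_{0\le g<K}$. Its cost is $\Phi=\|u\|+\|z\|$, where
\begin{equation}\label{eq:uz}
u_g=\frac{1}{|H_g|\sigma_g}\sum_j p_jx_{jg},\qquad z_g=\max_j\ \frac{p_j}{\sigma_g}\sum_{g'\ge g}x_{jg'}.
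\end{equation}
The vector $u$ measures average loads, and $z$ accounts for the indivisibility of jobs. Note that $\Phi$ is convex in the variables $x_{jg}$. Algorithm~\ref{alg:round} turns a fractional rule into a schedule.

\begin{algorithm}[htb!]
\DontPrintSemicolon
\caption{Online rounding of a fractional rule}
\label{alg:round}
$V_g\leftarrow0$ and $W_g\leftarrow0$ for all $g$\;
\ForEach{arriving job $j$}{
obtain $(x_{jg})_g$ from the fractional rule\;
$m\leftarrow$ the largest $g$ with $\sum_{g'\ge g}x_{jg'}\ge1/2$\;
$V_g\leftarrow V_g+p_jx_{jg}/\sum_{g'\le m}x_{jg'}$ for all $g\le m$\;
$g_j\leftarrow$ the largest $g\le m$ with $W_g<V_g$\;
place $j$ on a machine of $H_{g_j}$ with least work, and set $W_{g_j}\leftarrow W_{g_j}+p_j$\;
}
\end{algorithm}

\begin{lemma}\label{lem:reduction}
We have $\rdet(M)\le40\,\Gamma(K)$.
\end{lemma}

\begin{proof}
We first treat inputs with $\opt(I)\le1$, and remove this assumption at the end.

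\medskip\noindent{\em A benchmark.}
Fix an optimal schedule, and let $\lambda_g$ be its $2^g$-th largest load. The vector $\sum_g\lambda_g\one_{H_g}$ is dominated by the sorted load vector, so $\|\lambda\|\le1$. Consider a machine whose index lies in $[2^a,2^{a+1})$ and whose rank by decreasing load lies in $[2^b,2^{b+1})$. Set $\kappa(j)=\min\{a,b\}$ for all jobs $j$ on this machine. Its work is at most $\sigma_a\lambda_b$, and hence at most $\sigma_g\lambda_g$ for every $g\le\min\{a,b\}$. At most $2\cdot2^g\le4|H_g|$ machines have $\min\{a,b\}=g$. Therefore
\begin{equation}\label{eq:benchmark}
\sum_{j:\kappa(j)=g}p_j\le4|H_g|\sigma_g\lambda_g\quad\text{for all }g,
\qquad\text{and}\qquad p_j\le\sigma_g\lambda_g\quad\text{for all }g\le\kappa(j).
\end{equation}

\medskip\noindent{\em A fractional rule.}
Let $I$ be drawn from a finitely supported distribution, so that $\lambda$ and $\kappa$ are random. Pad the inputs to a common length with jobs of size zero, for which $\kappa=0$, and let $\cF_j$ be generated by $p_1,\dots,p_j$. Choose $x_{jg}=\Pr(\kappa(j)=g\mid\cF_j)$. By the second part of~\eqref{eq:benchmark},
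\[
z_g=\max_j\ \E\Big[\frac{p_j}{\sigma_g}\one_{\{\kappa(j)\ge g\}}\,\Big|\,\cF_j\Big]\le\lambda_g^*,
\]
and so $\E\|z\|\le\Gamma(K)$.

Next, let $v_j$ be the vector with entry $p_j/(|H_g|\sigma_g)$ at $g=\kappa(j)$ and zeros elsewhere. Then $u=\sum_j\E[v_j\mid\cF_j]$, and $\sum_jv_j\le4\lambda$ by~\eqref{eq:benchmark}. Choose a random vector $w\ge0$ with $\|w\|_\circ\le1$ and $\langle w,u\rangle=\|u\|$. Applying the definition of $\Gamma$ to the dual norm, we get
\[
\E\|u\|=\sum_j\E\big\langle\E[w\mid\cF_j],v_j\big\rangle\le4\,\E\langle w^*,\lambda\rangle\le4\,\E\|w^*\|_\circ\le4\Gamma(K).
\]
By Lemma~\ref{lem:minimax}, there is a single fractional rule with $\Phi\le5\Gamma(K)$ on every input with $\opt(I)\le1$.

\medskip\noindent{\em Rounding.}
Run Algorithm~\ref{alg:round} with this rule. By the choice of $m$, the denominator in line~5 exceeds $1/2$, so $V_g\le2|H_g|\sigma_gu_g$ throughout. We claim that after each job,
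\begin{equation}\label{eq:prefix}
\sum_{g'\le g}W_{g'}\le\sum_{g'\le g}V_{g'}\qquad\text{for all }g.
\end{equation}
Suppose this holds before job $j$. Line~5 adds $p_j>0$ to $\sum_{g'\le m}V_{g'}$, so the index $g_j$ exists. For $g<g_j$, the left side of~\eqref{eq:prefix} does not change. For $g\ge m$, both sides increase by $p_j$. For $g_j\le g<m$, we have $W_{g'}\ge V_{g'}$ whenever $g<g'\le m$, and subtracting these inequalities from~\eqref{eq:prefix} for $m$ gives~\eqref{eq:prefix} for $g$. This proves the claim, and so the algorithm is well defined.

Let $j$ be the last job placed on some machine of $H_g$. Just before, that machine had work at most $W_g/|H_g|<V_g/|H_g|\le2\sigma_gu_g$. Since $g\le m$, we also have $p_j\le2\sigma_gz_g$. The final load of the machine is thus at most $2(u_g+z_g)$, and the schedule costs at most $2\Phi\le10\Gamma(K)$.

\medskip\noindent{\em Doubling.}
For a general input, let $\Lambda_j$ be the least integer power of two that is at least $\opt(p_1,\dots,p_j)$. A phase is a maximal run of jobs with the same value $\Lambda$. The jobs of a phase have optimum at most $\Lambda$, so we divide their sizes by $\Lambda$ and give them to a fresh copy of the above algorithm. The values $\Lambda$ of the phases sum to less than $4\opt(I)$. The lemma follows from the triangle inequality.
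\end{proof}

For the lower bound we use an intermediate problem. A {\em selection game} of order $n$ consists of a partition of $[n]$ into blocks, a monotone norm on $\R^n$ that satisfies~\eqref{eq:normalized}, and a distribution over sequences $\beta_1,\dots,\beta_R$ of distinct blocks. We say that the game has {\em value} $\Delta$ if the following two conditions hold.
\begin{itemize}
\item[(G1)] For each sequence in the support, there is a set $F$ consisting of one element from each $\beta_t$ such that $\|\one_F\|\le1$.
\item[(G2)] Whenever $\alpha^t\ge0$ is a vector supported on $\beta_t$ and determined by $\beta_1,\dots,\beta_t$, for $1\le t\le R$, we have
\[
\E\Big\|\sum_t\alpha^t\Big\|\ge\frac\Delta R\sum_t\E\|\alpha^t\|_1.
\]
\end{itemize}
Taking unit vectors in (G2) shows that $\Delta\le R\le n$. The next lemma follows the embedding of~\cite{cis}; we prove it in the form that we need.

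\begin{lemma}\label{lem:embedding}
If there is a selection game of order $n$ and value $\Delta$, then $\rrand(M)\ge\Delta/3$ for every $M\ge2(2n^2)^{3n}$.
\end{lemma}

\begin{proof}
Number the blocks $1,2,\dots$, and order $[n]$ so that they are consecutive intervals. Let $\beta(i)$ be the block of $i$, and put $G=2n^2$. For each $i\in[n]$, create a group of $G^{3i}$ machines of speed $G^{\beta(i)-2i}$. The speed drops by a factor of at least $G$ from each group to the next. Any remaining machines are $G$ times slower than group $n$. Define
\[
y_i(L)=G^{-2i}\,\Top_{G^{3i}}(|L|),\qquad\Psi(L)=\|y(L)\|.
\]
This is a monotone symmetric norm. A request for block $\beta$, whose last element is $e$, becomes a batch of $G^{3e}$ jobs of size $G^{\beta-3e}$. The total size of the batch is $G^\beta$.

To bound the optimum, take $F$ as in (G1), and spread each batch evenly over the group $i\in F$ of its block. Every machine of this group gets load $G^{-i}$. For all $i\in[n]$ we then have
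\[
y_i\le\one_F(i)+G^{-2i}\Big(\sum_{i'<i}G^{2i'}+G^{3i}G^{-i-1}\Big)\le\one_F(i)+\frac2G.
\]
By~\eqref{eq:normalized}, $\opt\le1+2n/G\le2$.

Now fix a deterministic online algorithm, and let $C=\Psi(L)$ be its final cost, so that $y_i\le C$ for all $i$. The total work on group $i$ is at most
\begin{equation}\label{eq:groupwork}
G^{\beta(i)-2i}\,\Top_{G^{3i}}(L)=G^{\beta(i)}y_i.
\end{equation}
For $i\in\beta_t$, let $\alpha^t_i$ be the fraction of the $t$-th batch that is placed on group $i$. This fraction is determined by $\beta_1,\dots,\beta_t$, and $y\ge\sum_t\alpha^t$ by~\eqref{eq:groupwork}. We claim that
\begin{equation}\label{eq:confined}
\|\alpha^t\|_1\ge1-nC/G.
\end{equation}
We may assume $C<G$. Write $\beta=\beta_t$, and let $e$ be its last element. By~\eqref{eq:groupwork}, the groups of the lower-numbered blocks have total work at most $(n-1)CG^{\beta-1}$. Every machine after group $e$ has speed at most $G^{\beta-2e-1}$, so a single job of the batch gives it load at least $G^{1-e}$. Fewer than $G^{3e}$ such machines receive a job of the batch, since otherwise $y_e\ge G$. Their total work is therefore at most $G^{\beta-2e-1}\Top_{G^{3e}}(L)\le CG^{\beta-1}$. This proves~\eqref{eq:confined}.

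From (G2) and $\Delta\le n$ we obtain $\E C\ge\Delta(1-n\,\E C/G)\ge\Delta-\E C/2$, that is, $\E C\ge2\Delta/3$. The same holds for a randomized algorithm, by conditioning on its coins. Hence its expected cost is at least $2\Delta/3$ on some input with $\opt\le 2$.
\end{proof}

We can now state the two main technical lemmas. They are proved in Sections~\ref{sec:maximal} and~\ref{sec:game}, respectively.

\begin{lemma}\label{lem:maximal}
We have $\Gamma(n)=O\big(\sqrt n\cdot2^{-\frac1{11}\sqrt{\log n}}\big)$.
\end{lemma}

\begin{lemma}\label{lem:game}
For every sufficiently large $N$, there is a selection game of order at most $N$ and value at least $\sqrt N\cdot2^{-O(\sqrt{\log N\log\log N})}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Combine Lemmas~\ref{lem:reduction} and~\ref{lem:maximal}, noting that $\log M\le K\le2\log M$ for $M\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
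Let $N=\lfloor\log M/(7\log\log M)\rfloor$. For large $M$ and $n\le N$ we have $1+3n(1+2\log n)\le\log M$, so Lemma~\ref{lem:embedding} applies to the game of Lemma~\ref{lem:game}. The ratio $\sqrt{(\log M)/N}=O(\sqrt{\log\log M})$ is absorbed in the error term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Assume~\eqref{eq:normalized}, and consider first inputs of optimum at most $1$. Let a rule select, for each sequence of constraints, a point of $[0,1]^n$ that satisfies them. The algorithm maintains the coordinatewise maximum of the points selected so far, and the norm of this maximum is a convex function of the points. If the input is random and $f$ is its optimal solution, then $\E[f\mid\cF_t]$ satisfies the first $t$ constraints, where $\cF_t$ is generated by these constraints. Selecting it costs at most $\E\|f^*\|\le\Gamma(n)$ in expectation. Lemma~\ref{lem:minimax} and the doubling argument of Lemma~\ref{lem:reduction} give ratio $4\Gamma(n)$, and Lemma~\ref{lem:maximal} gives the upper bound.

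For the lower bound, take the game of Lemma~\ref{lem:game} with $N=n$, and add unused coordinates if necessary. Present block $\beta_t$ as the constraint $\sum_{i\in\beta_t}x_i\ge1$. The optimum is at most $1$ by (G1). Applying (G2) to the restriction of $x$ to $\beta_t$ after step $t$ shows that every algorithm pays at least $\Delta$ in expectation.
\end{proof}

\section{The maximal inequality}
\label{sec:maximal}

This section proves Lemma~\ref{lem:maximal}. Since $\Gamma(n)\le n$, we may assume that $n$ exceeds a suitable absolute constant.

For an integer $\ell\ge1$, an {\em $\ell$-system} is a filtered probability space together with two random sets $A,B\subseteq[n]$ such that
\begin{equation}\label{eq:cross}
|A(\omega)\cap B(\omega')|\le\ell\qquad\text{for all outcomes }\omega,\omega'.
\end{equation}
For such a system we write
\[
a_i(t)=\Pr(i\in A\mid\cF_t),\qquad b_i(t)=\Pr(i\in B\mid\cF_t).
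\]
We need two auxiliary facts. The first is the disambiguation lemma of~\cite[Theorem 12]{ahhm}, and we include its short proof.

\begin{lemma}\label{lem:separator}
In every $\ell$-system there is a random set $U\subseteq[n]$ with $A\subseteq U$ and $(B\setminus A)\cap U=\emptyset$ that takes at most $2^h$ values, where $h=\ell\log^2(n+1)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the family of all values of the pair $(A,B\setminus A)$. Say that $\mathcal K\subseteq\mathcal H$ {\em shatters} $J\subseteq[n]$ if for every $J'\subseteq J$ there is $(X,Y)\in\mathcal K$ with $J'\subseteq X$ and $J\setminus J'\subseteq Y$. Let $\mathrm{sh}(\mathcal K)$ be the number of shattered sets. It is at least $1$ if $\mathcal K$ is nonempty. Taking $J'=J$ and $J'=\emptyset$ in~\eqref{eq:cross} shows that shattered sets have size at most $\ell$, so $\mathrm{sh}(\mathcal H)\le(n+1)^\ell$.

For $i\in[n]$, let $\mathcal K^1$ and $\mathcal K^0$ consist of the pairs of $\mathcal K$ with $i\in X$ and with $i\in Y$, respectively. A set shattered by either of them avoids $i$ and is shattered by $\mathcal K$. If $J$ is shattered by both, then $\mathcal K$ also shatters $J\cup\{i\}$. Thus $\mathrm{sh}(\mathcal K)\ge\mathrm{sh}(\mathcal K^0)+\mathrm{sh}(\mathcal K^1)$.

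Given $(X,Y)\in\mathcal H$, start with $\mathcal K=\mathcal H$ and scan $i=1,\dots,n$. Guess that $i\in U$ if and only if $\mathrm{sh}(\mathcal K^1)\ge\mathrm{sh}(\mathcal K^0)$. If the guess violates $X\subseteq U$ or $Y\cap U=\emptyset$, reverse it, and replace $\mathcal K$ by the subfamily $\mathcal K^0$ or $\mathcal K^1$ that contains $(X,Y)$. Each reversal at least halves $\mathrm{sh}(\mathcal K)$, so there are at most $\ell\log(n+1)$ reversals. Their positions determine $U$, which leaves at most $(n+1)^{\ell\log(n+1)}=2^h$ possibilities.
\end{proof}

The second fact allows us to discard probability mass. A {\em subprobability vector} is a nonnegative vector whose entries sum to at most $1$.

\begin{lemma}\label{lem:dominate}
Let $(\mu_t)$ be a process of subprobability vectors, each coordinate of which is a supermartingale. Then there is a martingale $(m_t)$ of subprobability vectors with $m_t\ge\mu_t$ for all $t$.
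\end{lemma}

\begin{proof}
Start with $m_0=\mu_0$. Given $m_t$, let $d=m_t-\E[\mu_{t+1}\mid\cF_t]\ge0$ and $\varrho=1-\|\mu_{t+1}\|_1\ge0$. Then $\|d\|_1\le\E[\varrho\mid\cF_t]$. Put $m_{t+1}=\mu_{t+1}+d\varrho/\E[\varrho\mid\cF_t]$, where the second term is zero if its denominator vanishes. This vector dominates $\mu_{t+1}$, has mass at most $1$, and has conditional expectation $m_t$.
\end{proof}

The rest of the proof has four steps. In Lemma~\ref{lem:epochs} we cut time into a small number of epochs, in each of which the conditional law of $U$ is stable. In Lemma~\ref{lem:moment}, which is the heart of the argument, we use the epochs to bound a high moment of $a_i(t)b_i(t)$. Lemma~\ref{lem:sets} deduces the maximal inequality for sets. Finally, we pass from sets to vectors by a dyadic decomposition. Throughout, we fix
\[
\gamma=\sqrt{\log n},\qquad r=\lceil2\gamma\rceil,\qquad\delta=\tfrac12n^{-1/r}\ge\tfrac12\,2^{-\gamma/2}.
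\]

Consider an $\ell$-system with $U$ as in Lemma~\ref{lem:separator}, and let $\pi_t(u)=\Pr(U=u\mid\cF_t)$. Relative to a starting time $v$, a value $u$ is {\em alive} at time $t\ge v$ if $\pi_{t'}(u)\le\frac54\pi_v(u)$ for all $t'\in[v,t]$. Otherwise it is {\em dead}. Define stopping times by $v_1=0$, and by letting $v_{j+1}$ be the first time $t>v_j$ at which the values that are dead relative to $v_j$ have total $\pi_t$-mass greater than $\delta$. If there is no such time, then $v_{j+1}=\infty$. The {\em epochs} are the intervals $[v_j,v_{j+1})$ with $v_j<\infty$.

\begin{lemma}\label{lem:epochs}
The expected number of epochs is at most $1+44h/\delta$.
\end{lemma}

\begin{proof}
Let $\cG_t$ be generated by $\cF_t$ and $U$. Bayes' rule shows that $1/\pi_t(U)$ is a supermartingale for $(\cG_t)$. Indeed, on $\{U=u\}$,
\[
\E\Big[\frac{\pi_t(U)}{\pi_{t+1}(U)}\,\Big|\,\cG_t\Big]=\Pr\big(\pi_{t+1}(u)>0\mid\cF_t\big)\le1.
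\]
Consequently $\ln\pi_t(U)$ is a submartingale. Its expected total increase is at most $\E[-\ln\pi_0(U)]\le h$.

Put $\bar v_j=\min\{v_j,T\}$. Let $\tau$ be the first time in $[\bar v_j,\bar v_{j+1}]$ at which $U$ is dead relative to $\bar v_j$, or $\bar v_{j+1}$ if there is none. Let $Y=\pi_{\bar v_j}(U)/\pi_\tau(U)$. Optional stopping gives $\E Y\le1$. If $v_{j+1}<\infty$, then $U$ is dead at time $v_{j+1}$ with conditional probability greater than $\delta$, and in that case $Y<4/5$. The function $y-1-\ln y$ is nonnegative, and it exceeds $1/44$ for $y\le4/5$. Hence
\[
\E\big[\ln\pi_{\bar v_{j+1}}(U)-\ln\pi_{\bar v_j}(U)\big]\ge\E[-\ln Y]\ge\E[Y-1-\ln Y]\ge\frac\delta{44}\Pr(v_{j+1}<\infty).
\]
Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:moment}
If $\ell\le2^\gamma$, then every $\ell$-system satisfies
\[
\sum_{i=1}^n\E\max_t\big(a_i(t)b_i(t)\big)^r\le10^{r+1}\ell.
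\]
\end{lemma}

\begin{proof}
Let $S\le n$ be the supremum of the left side over all $\ell$-systems on $[n]$. Fix one such system, and consider an epoch that starts at time $v$. For $t\ge v$, define
\[
\tilde a_i(t)=\Pr(i\in A,\ U\text{ is alive at }t\mid\cF_t),\qquad
\tilde b_i(t)=\Pr(i\in B\setminus A,\ U\text{ is alive at }t\mid\cF_t),
\]
and let $c_i(t)=\Pr(i\in A\cap B\mid\cF_t)$. During the epoch, $a_i\le\tilde a_i+\delta$ and $b_i\le\tilde b_i+\delta+c_i$. All these quantities are probabilities, so
\[
a_ib_i\le\tilde a_i\tilde b_i+2\delta+c_i\le\max\big\{\tfrac54\tilde a_i\tilde b_i,\ 20\delta,\ 10c_i\big\}.
\]
Therefore, during the epoch,
\begin{equation}\label{eq:split}
(a_ib_i)^r\le\big(\tfrac54\tilde a_i\tilde b_i\big)^r+(20\delta)^r+(10c_i)^r.
\end{equation}

We bound the first term by constructing new $\ell$-systems. Condition on an atom of $\cF_v$. For $u$ with $\pi_v(u)>0$, for $t\ge v$ and for $X\subseteq[n]$, let
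\begin{align*}
\mu_t^u(X)&=\frac{4}{5\pi_v(u)}\,\one_{\{u\text{ is alive at }t\}}\Pr(A=X,\ U=u\mid\cF_t),\\
\nu_t^u(X)&=\frac{4}{5\pi_v(u)}\,\one_{\{u\text{ is alive at }t\}}\Pr(B\setminus A=X,\ U=u\mid\cF_t).
\end{align*}
By the definition of being alive, $\mu_t^u$ and $\nu_t^u$ are subprobability vectors. Each coordinate is a nonnegative martingale multiplied by a nonincreasing adapted indicator, and is thus a supermartingale. Put
\[
x_i^u(t)=\sum_{X\ni i}\mu_t^u(X),\qquad y_i^u(t)=\sum_{X\ni i}\nu_t^u(X).
\]

Take any two values $u,u'$ of positive $\pi_v$-mass. Apply Lemma~\ref{lem:dominate} to $\mu^u$, viewed as a vector indexed by the possible values of $A$. Apply it also to $\nu^{u'}$, indexed by the possible values of $B\setminus A$. Extend the probability space by drawing sets $A'$ and $B'$ from the two resulting vectors at time $T$, with any missing mass given to the empty set. The filtration is left unchanged. The new sets satisfy~\eqref{eq:cross}, and
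\[
\Pr(i\in A'\mid\cF_t)\ge x_i^u(t),\qquad\Pr(i\in B'\mid\cF_t)\ge y_i^{u'}(t).
\]
By the definition of $S$,
\begin{equation}\label{eq:newsystem}
\sum_i\E\Big[\max_{t\ge v}\big(x_i^u(t)y_i^{u'}(t)\big)^r\,\Big|\,\cF_v\Big]\le S.
\end{equation}

Now we use that $U$ separates the two sets. We have $x_i^u=0$ unless $i\in u$, and $y_i^{u'}=0$ unless $i\notin u'$. Thus
\[
\tilde a_i\tilde b_i=\Big(\frac54\Big)^2\sum_{u\ni i,\ u'\not\ni i}\pi_v(u)\pi_v(u')\,x_i^uy_i^{u'}.
\]
The weights in this sum add up to $\Pr(i\in U\mid\cF_v)\Pr(i\notin U\mid\cF_v)\le1/4$. H\"older's inequality and the bound $(5/4)^3/4<1/2$ give
\[
\big(\tfrac54\tilde a_i\tilde b_i\big)^r
\le\Big(\frac54\Big)^{3r}4^{1-r}\sum_{u,u'}\pi_v(u)\pi_v(u')\big(x_i^uy_i^{u'}\big)^r
\le2^{2-r}\sum_{u,u'}\pi_v(u)\pi_v(u')\big(x_i^uy_i^{u'}\big)^r.
\]
Together with~\eqref{eq:newsystem}, this shows that
\begin{equation}\label{eq:perepoch}
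\sum_i\E\Big[\max_{t\ge v}\big(\tfrac54\tilde a_i(t)\tilde b_i(t)\big)^r\,\Big|\,\cF_v\Big]\le2^{2-r}S.
\end{equation}

By Lemma~\ref{lem:epochs}, the expected number of epochs is at most
\[
1+88\cdot2^{3\gamma/2}\log^2(n+1)\le2^{r-3},
\]
since $r\ge2\gamma$ and $n$ is large. Summing~\eqref{eq:perepoch} over the epochs, we see that the first term of~\eqref{eq:split} contributes at most $S/2$ in total.

The other two terms of~\eqref{eq:split} do not depend on the epoch. The second contributes $n(20\delta)^r=10^r$. For the third, Doob's $L^2$ inequality and~\eqref{eq:cross} give
\[
\sum_i\E\max_tc_i(t)^r\le\sum_i\E\max_tc_i(t)^2\le4\,\E|A\cap B|\le4\ell.
\]
Taking the supremum over all systems, we obtain $S\le S/2+10^r(1+4\ell)$. Hence $S\le10^{r+1}\ell$.
\end{proof}

Let $J=\lfloor\log n\rfloor$. We will use repeatedly that
\begin{equation}\label{eq:dyadic}
x\le\frac1n+\sum_{j=0}^J2^{-j}\,\one_{\{x>2^{-j-1}\}}\qquad\text{for }0\le x\le1.
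\end{equation}

\begin{lemma}\label{lem:sets}
For every $\ell\ge1$, every $\ell$-system satisfies
\[
\E\sum_{i\in B}\max_ta_i(t)\le1+4(J+1)\,\ell\sqrt n\,2^{-\gamma/10}.
\]
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_n$ be arbitrary stopping times. Put $X_i=a_i(\tau_i)b_i(\tau_i)$, with $X_i=0$ if $\tau_i=\infty$. We first show that
\begin{equation}\label{eq:stopped}
\sum_i\E X_i\le2\ell\sqrt n\,2^{-\gamma/10}.
\end{equation}
Averaging~\eqref{eq:cross} over independent $\omega$ and $\omega'$ gives $\sum_i\Pr(i\in A)\Pr(i\in B)\le\ell$. By optional stopping and two applications of the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:euclid}
\sum_i\E\sqrt{X_i}\le\sum_i\sqrt{\Pr(i\in A)\Pr(i\in B)}\le\sqrt{n\ell}.
\end{equation}
If $\ell>2^\gamma$, then $\sqrt{n\ell}\le\ell\sqrt n\,2^{-\gamma/2}$, and~\eqref{eq:stopped} follows since $X_i\le\sqrt{X_i}$.

Otherwise, let $\theta=2^{-\gamma/5}$. Distinguishing the cases $X_i<\theta$ and $X_i\ge\theta$, we have $X_i\le\sqrt{\theta X_i}+\theta^{-r}X_i^r$. By~\eqref{eq:euclid} and Lemma~\ref{lem:moment},
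\[
\sum_i\E X_i\le\sqrt{\theta n\ell}+\theta^{-r}10^{r+1}\ell\le\ell\Big(\sqrt n\,2^{-\gamma/10}+n^{2/5}\,2^{O(\gamma)}\Big).
\]
For large $n$ this proves~\eqref{eq:stopped}.

Now fix $0\le j\le J$, and let $\tau_i$ be the first time at which $a_i(t)>2^{-j-1}$. Then
\[
2^{-j}\Pr(i\in B,\ \tau_i<\infty)=2^{-j}\,\E\big[b_i(\tau_i)\one_{\{\tau_i<\infty\}}\big]\le2\,\E X_i.
\]
Apply~\eqref{eq:dyadic} to $\max_ta_i(t)$, sum over $i\in B$, and use~\eqref{eq:stopped} for each $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maximal}]
Assume~\eqref{eq:normalized}, and let $f\ge0$ satisfy $\|f\|\le1$. Choose a random vector $w\ge0$ with $\|w\|_\circ\le1$ and $\langle w,f^*\rangle=\|f^*\|$. Both $f$ and $w$ take values in $[0,1]^n$, and $\langle w(\omega'),f(\omega)\rangle\le1$ for all $\omega,\omega'$. For $0\le j,j'\le J$, let
\[
A_j=\{i:f_i>2^{-j-1}\},\qquad B_{j'}=\{i:w_i>2^{-j'-1}\}.
\]
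Then $(A_j,B_{j'})$ is an $\ell$-system with $\ell=2^{j+j'+2}$. Applying~\eqref{eq:dyadic} to $w_i$ and to $f_i$, we obtain
\[
\langle w,f^*\rangle\le3+\sum_{j,j'=0}^J2^{-j-j'}\sum_{i\in B_{j'}}\max_t\Pr(i\in A_j\mid\cF_t).
\]
By Lemma~\ref{lem:sets}, each of the $(J+1)^2$ terms has expectation at most $1+16(J+1)\sqrt n\,2^{-\gamma/10}$. Therefore
\[
\E\|f^*\|=O\big(\sqrt n\,2^{-\gamma/10}\log^3n\big)=O\big(\sqrt n\,2^{-\gamma/11}\big).\qedhere
\]
\end{proof}

\section{A selection game of large value}
\label{sec:game}

This section proves Lemma~\ref{lem:game}. Let $q$ be a power of two and let $k\ge2$. We identify the field $\mathbb F_q$ with $\{0,\dots,q-1\}$ as a set, and we identify $\mathbb F_{q^k}$ with $\mathbb F_q^k$ as a vector space.

Consider the tree whose nodes are the strings over $\mathbb F_q$ of length at most $k$. We write $v|j$ for the prefix of $v$ of length $j$, and we count $v$ among its own ancestors. Let $\langle v\rangle\in\mathbb F_{q^k}$ be the string $v$ padded with zeros. Distinct nodes of the same depth have distinct values $\langle v\rangle$.

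Let $\xi$ assign a bit to every node other than the root. For a node $u=va$ with parent $v$, we record the bits of its earlier siblings in the polynomial
\[
Q_u(X)=\sum_{b<a}\xi(vb)\,X^b\ \in\ \mathbb F_{q^k}[X],
\]
which has degree less than $q$. The {\em fingerprint} of a node $v$ of depth $m\in[k-1]$ is
\[
\big(Q_{v|1}(\langle v\rangle),\dots,Q_{v|m}(\langle v\rangle)\big)\in\mathbb F_q^{km}.
\]
Let $P_v\in\mathbb F_q[X]$ be the polynomial with this coefficient vector. Its degree is less than $k^2$, and distinct fingerprints give distinct polynomials. The child $va$ of $v$ receives the {\em label} $z(va)=P_v(a)$. For a leaf $t$, we set
\[
Z_\xi(t)=\big(z(t|2),\dots,z(t|k)\big)\in\mathbb F_q^{k-1},\qquad b_\xi(t)=\big(\xi(t|1),\dots,\xi(t|k)\big)\in\{0,1\}^k,
\]
and we let $\bar b_\xi(t)$ be the bitwise complement of $b_\xi(t)$.

The coordinates of the game are the triples $(t,Z,b)\in\mathbb F_q^k\times\mathbb F_q^{k-1}\times\{0,1\}^k$, so its order is $n=2^kq^{2k-1}$. A block consists of the $2^k$ triples with given $(t,Z)$. We draw $\xi$ uniformly at random and request the blocks $(t,Z_\xi(t))$ for all $R=q^k$ leaves $t$, in lexicographic order. Define
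\[
F(\xi)=\big\{(t,Z_\xi(t),b_\xi(t)):t\text{ a leaf}\big\},\qquad W(\xi)=\big\{(t,Z_\xi(t),\bar b_\xi(t)):t\text{ a leaf}\big\}.
\]
The set $F(\xi)$ will be the offline solution, and $W(\xi)$ is the set of choices for which the algorithm will be charged. The next lemma says that no offline solution, even for a different input, contains many of these choices.

\begin{lemma}\label{lem:overlap}
For all $\xi$ and $\xi'$, we have $|W(\xi)\cap F(\xi')|\le D$, where $D=2k^{2k}q^3$.
\end{lemma}

\begin{proof}
We use primes for objects defined from $\xi'$. Call a node {\em common} if $\xi(u)\ne\xi'(u)$ for all its ancestors $u$ of depth at least $1$, and $z(u)=z'(u)$ for all its ancestors $u$ of depth at least $2$. The parent of a common node is common, and $|W(\xi)\cap F(\xi')|$ is the number of common leaves.

Call a common node {\em clean} if $Q_u=Q'_u$ for all its ancestors $u$ of depth at least $1$. The root is clean, and so is the parent of any clean node. A clean child of a node must be the first child at which $\xi$ and $\xi'$ differ. Hence there is at most one clean node at each depth.

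Every other common node $v$ has a highest ancestor $u$ that is not clean, which we call its {\em entry}. The entry is a child of a clean node, and it satisfies $Q_u\ne Q'_u$. In particular, at most $kq$ nodes occur as entries. Call $v$ {\em exceptional} if $Q_u(\langle v\rangle)=Q'_u(\langle v\rangle)$ for its entry $u$. The nonzero polynomial $Q_u-Q'_u$ has fewer than $q$ roots, so there are at most $kq^2$ exceptional nodes at each depth.

Suppose that $v$ is common, has depth in $[k-1]$, and is neither clean nor exceptional. Then its two fingerprints differ, so $P_v\ne P'_v$. Every common child $va$ satisfies $P_v(a)=P'_v(a)$, so $v$ has fewer than $k^2$ common children. Any other node has at most $q$ children. If $x_m$ is the number of common nodes at depth $m$, then $x_1\le q$ and
\[
x_{m+1}\le k^2x_m+q(1+kq^2)\le k^2x_m+2kq^3\qquad(1\le m<k).
\]
It follows that $x_k\le2kq^3\sum_{i=0}^{k-1}k^{2i}\le2k^{2k}q^3$.
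\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Equip the game with the monotone norm
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \frac1D\max_\xi\sum_{i\in W(\xi)}|x_i|\Big\}.
\]
It satisfies~\eqref{eq:normalized}. By Lemma~\ref{lem:overlap}, $\|\one_{F(\xi)}\|\le1$ for every $\xi$, which is (G1).

For (G2), note that the request for a leaf $t'$ depends only on the bits of earlier siblings of ancestors of $t'$. All leaves below such a sibling precede $t'$. Thus the sibling is not an ancestor of any leaf $t\ge t'$. It follows that $b_\xi(t)$ is uniform on $\{0,1\}^k$ and independent of all requests up to and including the one for $t$. If $\alpha^t$ is determined by those requests, then its entry at $(t,Z_\xi(t),\bar b_\xi(t))$ has expectation $2^{-k}\,\E\|\alpha^t\|_1$. Using the set $W(\xi)$ of the actual input in the definition of the norm, we get
\[
\E\Big\|\sum_t\alpha^t\Big\|\ge\frac{1}{2^kD}\sum_t\E\|\alpha^t\|_1.
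\]
The game therefore has value
\begin{equation}\label{eq:value}
\Delta=\frac{q^k}{2^kD}=\frac{\sqrt n}{2^{3k/2+1}\,k^{2k}\,q^{5/2}}.
\end{equation}

It remains to choose the parameters. Let $\log q=\lceil\sqrt{\log N\log\log N}\,\rceil$, and let $k$ be the largest integer with $n=2^kq^{2k-1}\le N$. For large $N$ we have $k\ge2$. Maximality gives $n>N/(2q^2)$. Moreover $k\le\log N/\log q$, so $k\log k\le\log q$. By~\eqref{eq:value}, $\Delta\ge\sqrt N/q^{O(1)}$, as required.
\end{proof}

\section{Conclusion}

We showed that online load balancing on related machines under symmetric norms has competitive ratio $\sqrt{\log M}\cdot2^{-(\log\log M)^{1/2+o(1)}}$, with or without randomization. Both bounds come from statements about arbitrary monotone norms, which also give the corresponding estimate for online fractional covering.

Two questions remain. The first is whether the factor $\sqrt{\log\log\log M}$ in the exponent of Theorem~\ref{thm:lower} is necessary. It comes from the $k^2$ common children allowed in Lemma~\ref{lem:overlap}; a construction with a constant number would match Theorem~\ref{thm:upper} up to the constant in the exponent. The second is whether a ratio of $o(\sqrt{\log M})$ can be achieved in polynomial time, given oracle access to the norm.

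\begin{thebibliography}{99}

\bibitem{ahhm}
N.~Alon, S.~Hanneke, R.~Holzman, and S.~Moran.
A theory of PAC learnability of partial concept classes.
In {\em Proc.\ FOCS}, 2021.

\bibitem{aspnes}
J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts.
On-line routing of virtual circuits with applications to load balancing and machine scheduling.
{\em Journal of the ACM}, 44(3), 1997.

\bibitem{convex}
Y.~Azar, N.~Buchbinder, T.-H.~H.~Chan, S.~Chen, I.~R.~Cohen, A.~Gupta, Z.~Huang, N.~Kang, V.~Nagarajan, J.~Naor, and D.~Panigrahi.
Online algorithms for covering and packing problems with convex objectives.
In {\em Proc.\ FOCS}, 2016.

\bibitem{anr}
Y.~Azar, J.~Naor, and R.~Rom.
The competitiveness of on-line assignments.
{\em Journal of Algorithms}, 18(2), 1995.

\bibitem{bfn}
A.~Bar-Noy, A.~Freund, and J.~Naor.
On-line load balancing in a hierarchical server topology.
{\em SIAM Journal on Computing}, 31(2), 2001.

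\bibitem{bck}
P.~Berman, M.~Charikar, and M.~Karpinski.
On-line load balancing for related machines.
{\em Journal of Algorithms}, 35(1), 2000.

\bibitem{bn}
N.~Buchbinder and J.~Naor.
Online primal-dual algorithms for covering and packing.
{\em Mathematics of Operations Research}, 34(2), 2009.

\bibitem{cs}
D.~Chakrabarty and C.~Swamy.
Approximation algorithms for minimum norm and ordered optimization problems.
In {\em Proc.\ STOC}, 2019.

\bibitem{cis}
Q.~Chen, S.~Im, and S.~Sirri.
Online load balancing under symmetric norms.
arXiv:2612.37579, 2026.

\bibitem{chenxiao}
T.~Chen and J.~Xiao.
Improved bounds for online makespan scheduling on related machines.
arXiv:2611.38415, 2026.

\bibitem{gmt}
J.~Garc\'ia-Cuerva, R.~Mac\'ias, and J.~L.~Torrea.
The Hardy--Littlewood property of Banach lattices.
{\em Israel Journal of Mathematics}, 83, 1993.

\bibitem{ikps}
S.~Im, N.~Kell, D.~Panigrahi, and M.~Shadloo.
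Online load balancing on related machines.
In {\em Proc.\ STOC}, 2018.

\bibitem{kmps}
T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla.
Online algorithms via minimax and posterior matching.
arXiv:2608.01616, 2026.

\bibitem{kms23}
T.~Kesselheim, M.~Molinaro, and S.~Singla.
Online and bandit algorithms beyond $\ell_p$ norms.
In {\em Proc.\ SODA}, 2023.

\bibitem{kms24}
T.~Kesselheim, M.~Molinaro, and S.~Singla.
Supermodular approximation of norms and applications.
In {\em Proc.\ STOC}, 2024.

\bibitem{ns}
V.~Nagarajan and X.~Shen.
Online covering with sum of $\ell_q$-norm objectives.
In {\em Proc.\ ICALP}, 2017.

\bibitem{rs}
I.~S.~Reed and G.~Solomon.
Polynomial codes over certain finite fields.
{\em Journal of the Society for Industrial and Applied Mathematics}, 8(2), 1960.

\bibitem{schulman}
L.~J.~Schulman.
Coding for interactive communication.
{\em IEEE Transactions on Information Theory}, 42(6), 1996.

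\bibitem{yan}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
{\em Journal of Computer and System Sciences}, 43(3), 1991.

\end{thebibliography}

\end{document}
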